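\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{The maximal number of points on a curve over a finite field is not monotone in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N_q(g)$ be the largest number of rational points on a curve of genus $g$ over $\FF_q$. We show that $N_q(g)$ is not a nondecreasing function of $g$: it drops just after the genus of the Hermitian curve for every square $q \geq 81$, and just after the genera of the Suzuki and Ree curves for large $q$. We also show that for $q$ square, a curve of genus $g \geq q^{5/6}$ either attains the Weil bound or misses it by at least $gq^{-1/3}/6$.
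\end{abstract}

\maketitle

\section{Introduction}

The study of the maximum $N_q(g)$ of the number of rational points on a curve of genus $g$ over $\FF_q$ goes back to Ihara \cite{Ihara} and Serre \cite{Serre}; see \cite{vdG} for a survey and \cite{manypoints} for tables. For fixed $q$, the function $N_q(g)$ is bounded above and below by positive multiples of $g$ as $g \to \infty$ \cite{EHKPWZ}, but little is known about how it changes from one genus to the next.

The most basic question of this kind is whether $N_q(g)$ is nondecreasing in $g$. (We recall this question from the survey literature, although we have no precise reference for it.) The upper bounds of Weil, Serre, Ihara and Oesterl\'e cannot give a negative answer, because they are themselves nondecreasing in $g$. We know of no pair $(q,g)$ for which $N_q(g+1) < N_q(g)$ has previously been proved.

We answer the question in the negative. The answer comes from a general lower bound for the amount by which a curve can miss one of the classical upper bounds, given that it does not attain it. No computer search is involved.

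\subsection{The monotonicity problem}

The Hermitian, Suzuki and Ree curves are the Deligne--Lusztig curves of positive genus \cite{Hansen}. Table~\ref{tab:DL} lists their fields of definition $\FF_q$, their genera $g_0$, and their numbers of points $N_0$. In each case it is known that $N_q(g_0) = N_0$.

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Curve & $q$ & $g_0$ & $N_0$ \\ \hline
Hermitian & a square & $\frac12(q-\sqrt q)$ & $q^{3/2}+1$ \\ \hline
Suzuki & $2q_0^2$, with $q_0 = 2^s$, $s \geq 1$ & $q_0(q-1)$ & $q^2+1$ \\ \hline
Ree & $3q_0^2$, with $q_0 = 3^s$, $s \geq 1$ & $\frac32 q_0(q-1)(q+q_0+1)$ & $q^3+1$ \\ \hline
\end{tabular}
\medskip
\caption{The Deligne--Lusztig curves.}
\label{tab:DL}
\end{table}

\begin{theorem} \label{thm:descent}
Let $q$ and $g_0$ be as in one of the rows of Table~\ref{tab:DL}.
\begin{enumerate}[(a)]
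\item In the Hermitian case, if $q \geq 81$, then $N_q(g_0+1) < N_q(g_0)$.
\item In all three cases, for every integer $k$ with $1 \leq k \leq q^{1/6}/200$,
\[
N_q(g_0+k) \leq N_q(g_0) - q^{2/3}/200.
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Part (a) is proved in \S\ref{sec:hermitian} and part (b) in \S\ref{sec:large}.
\end{proof}

For comparison, Ihara's bound for $N_q(g_0+1)$ in the Hermitian case exceeds $N_q(g_0)$ by roughly $\frac32\sqrt q$. Some restriction on $q$ is needed in (a), as $N_4(1) = 9 < 10 = N_4(2)$ and $N_9(3) = 28 < 30 = N_9(4)$ \cite{manypoints}. We leave the cases $q \in \{16,25,49,64\}$ undecided. We also have nothing to say about monotonicity for values of $q$ not in Table~\ref{tab:DL}, such as primes.

\subsection{Bounds for the defect}

For $q$ a square, the \emph{defect} of a curve $C$ of genus $g$ over $\FF_q$ is $q+1+2g\sqrt q - \#C(\FF_q)$, and $C$ is \emph{maximal} if its defect is zero. Our second result says that a nonzero defect cannot be small.

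\begin{theorem} \label{thm:gap}
Let $q$ be a square.
\begin{enumerate}[(a)]
\item A curve of genus $g$ over $\FF_q$ which is not maximal has defect at least
\[
\frac16 \min\left\{ \left(\frac{g}{\sqrt q}\right)^{3/2}, \ \frac{g}{q^{1/3}} \right\}.
\]
\item If $g \geq 12q^{5/6}$ is the genus of a maximal curve over $\FF_q$ and $g+1$ is not, then $N_q(g+1) < N_q(g)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See \S\ref{subsec:square}.
\end{proof}

Fuhrmann--Torres \cite{FT} showed that no maximal curve has genus strictly between $(\sqrt q-1)^2/4$ and $(q-\sqrt q)/2$. For large $q$, part (a) therefore lowers the Weil bound by at least $q^{2/3}/25$ throughout this range. We do not know whether the exponents in our two theorems are optimal.

Both theorems follow from one argument, valid for all $q$. For a curve which nearly attains one of the classical bounds, most of the Jacobian $J$ has the extremal Frobenius eigenvalues. The remaining eigenvalues belong to an abelian subvariety $B$, of dimension $n$ say, on which the induced polarization has small Euler characteristic $\chi$. The $n$-th symmetric power of the curve maps to the dual of $B$ with degree $\chi$. If the curve has many points and $n$ is small, then this symmetric power has too many rational points to admit such a map. The integrality of $\chi$ bounds $n$ well enough to prove Theorem~\ref{thm:descent}(a) for $q \geq 256$. For the other statements we bound $n$ using Castelnuovo's inequality.

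The closest earlier work is that of Howe--Lauter \cite{HL03,HL12}, which develops Serre's observation that a Jacobian cannot split as a polarized abelian variety. For $q$ square they rule out defects $2$, $3$ and $4$ under mild conditions \cite[Theorem~3]{HL03}. Two of our steps have precursors there. Our count of points on symmetric powers is, for $n=1$, essentially their test for elliptic factors \cite[Proposition~13]{HL03}. The divisibility in Lemma~\ref{lem:weight}(b) is related to their squarefree criteria \cite[Corollary~12]{HL03}, \cite[Theorem~3.1]{HL12}. They also report in \cite[\S1]{HL03} a result of Zieve: along some sequence of pairs $(q,g)$ with $g/q \to 1/2$, the previously known bounds become arbitrarily far from $N_q(g)$. Finally, our bound on $n$ adapts the genus bound of Debarre \cite[Theorem~5.1]{Debarre} for curves in abelian varieties, with a dimension count in the style of Abramovich--Harris \cite{AH}.

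\section{General facts}

All curves are smooth, projective and geometrically irreducible. We put $r = \sqrt q$, which need not be an integer. Given a curve $C$ of genus $g \geq 1$ over $\FF_q$, we write
\[
N_i = \#C(\FF_{q^i}), \qquad N = N_1, \qquad N^* = N - (2g-2).
\]
Let $J$ be the Jacobian of $C$, with principal polarization $\lambda$, Rosati involution $\dagger$, Frobenius endomorphism $F$, and $V = F^\dagger = q/F$. Fix a prime $\ell \nmid q$. Then $F$ acts semisimply on the rational Tate module $V_\ell J$, with eigenvalues $\alpha_1, \overline{\alpha}_1, \dots, \alpha_g, \overline{\alpha}_g$ of absolute value $r$. We put $a_j = \alpha_j + \overline{\alpha}_j \in [-2r,2r]$, and recall that
\begin{equation} \label{eq:weil}
N_i = q^i + 1 - \sum_{j=1}^g (\alpha_j^i + \overline{\alpha}_j^i).
\end{equation}
Intersection numbers, differentials and linear systems are taken over $\overline{\FF}_q$.

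\subsection{Abelian subvarieties of the Jacobian}

For the rest of this section, assume that $N \geq 1$. Use a rational point to define the Abel--Jacobi map $\iota\colon C \to J$. Let $W_n$ be the image of the sum map $C^n \to J$, and put $\Theta = W_{g-1}$. The following standard facts hold in every characteristic.
\begin{enumerate}[(F1)]
\item If $M$ is an ample line bundle on an abelian variety of dimension $n$, then $(M^n) = n!\,\chi(M)$, and the polarization defined by $M$ has degree $\chi(M)^2$ \cite[\S16]{Mumford}.
\item For $1 \leq n \leq g$, the map $C^n \to W_n$ has degree $n!$, and $W_n$ is numerically equivalent to $\Theta^{g-n}/(g-n)!$. The latter is Poincar\'e's formula \cite{Mattuck}.
\item For every endomorphism $u$ of $J$, we have $\deg (u\iota)^*\Theta = \frac12 \Tr(u^\dagger u \mid V_\ell J)$. This follows from (F2) and \cite[\S21, Theorem~1]{Mumford}.
\item Pullback by $\iota$ identifies the invariant $1$-forms on $J$ with the regular differentials on $C$ \cite[Proposition~2.2]{Milne}.
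\end{enumerate}

Let $i\colon B \to J$ be the inclusion of an abelian subvariety of dimension $n \geq 1$ defined over $\FF_q$. We attach to it the dual abelian variety $Q = \widehat{B}$, the homomorphism $\pi = \hat\imath \circ \lambda\colon J \to Q$, and the positive integer $\chi = \chi(\Theta|_B)$.

\begin{lemma} \label{lem:complement}
The map $\pi$ is smooth and surjective, and its kernel is an abelian subvariety $A$ of dimension $g-n$. The restriction $\pi|_B$ is an isogeny of degree $\chi^2$, and $\chi(\Theta|_A) = \chi$.
\end{lemma}
\begin{proof}
The dual of $0 \to B \to J \to J/B \to 0$ is again an exact sequence of abelian varieties, which gives the first statement. The map $\pi|_B = \hat\imath \lambda i$ is the polarization defined by $\Theta|_B$. Its kernel is the group scheme $A \cap B$, which therefore has order $\chi^2$ by (F1).

Let $j\colon A \to J$ be the inclusion. Dualizing $\hat\imath\lambda j = 0$ gives $\hat\jmath \lambda i = 0$. So $B$ lies in the kernel of $\hat\jmath\lambda$, and equals it because that kernel is an abelian subvariety of dimension $n$. Hence the polarization defined by $\Theta|_A$ also has kernel $A \cap B$.
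\end{proof}

\subsection{Weighted defects}

We call a polynomial $w$ a \emph{weight} if either
\begin{enumerate}[(i)]
\item $w = v^2$ for some $v \in \ZZ[x]$, or
\item $q$ is a square and $w = x+2r$.
\end{enumerate}
The \emph{$w$-defect} of $C$ is the nonnegative integer $d = \sum_{j=1}^g w(a_j)$. In case (ii), this is the usual defect.

\begin{lemma} \label{lem:weight}
Let $w$ be a weight for which $d > 0$. Number the $a_j$ so that $w(a_j) \neq 0$ exactly when $j \leq n$. Then $J$ has an abelian subvariety $B$ over $\FF_q$ of dimension $n$ with the following properties.
\begin{enumerate}[(a)]
\item We have $\#Q(\FF_q) = \prod_{j \leq n}(q+1-a_j) \leq (r+1)^{2n}$.
\item The integer $\chi^2$ divides $\prod_{j \leq n} w(a_j)$. In particular, $\chi^2 \leq (d/n)^n$ and $n \leq d$.
\item There is an ample line bundle $L$ on $Q$ with $\deg (\pi\iota)^*L = d$.
\end{enumerate}
\end{lemma}
\begin{proof}
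Put $u = v(F+V)$ in case (i) and $u = F+r$ in case (ii), and let $B = u(J)$. By semisimplicity, $V_\ell B$ is the sum of the eigenspaces of $F$ for $\alpha_j, \overline{\alpha}_j$ with $j \leq n$, and $u$ kills the other eigenspaces. Since $Q$ is isogenous to $B$, this gives (a). The space $V_\ell A$ is an $F$-stable complement to $V_\ell B$, so it is the sum of the other eigenspaces. Hence $u(A) = 0$.

We claim that there are an abelian variety $J'$, an ample divisor $\Theta'$ on it, and a homomorphism $\sigma\colon J \to J'$ with $\sigma(A) = 0$, such that
\begin{equation} \label{eq:sigma}
\deg(\sigma\iota)^*\Theta' = d, \qquad \deg\bigl(\sigma|_B\colon B \to \sigma(J)\bigr) = \prod_{j \leq n} w(a_j).
\end{equation}
In case (i), we may take $(J',\Theta',\sigma) = (J,\Theta,u)$ by (F3).

In case (ii), $r$ is a power of the characteristic, and we remove a factor of Frobenius from $u$. Let $(J',\Theta')$ be the twist of $(J,\Theta)$ by the $r$-th power map. Twisting a second time gives back $(J,\Theta)$, so we have relative $r$-power Frobenius maps $\varphi_0\colon J \to J'$ and $\varphi\colon J' \to J$, with $F = \varphi\varphi_0$. The Verschiebung $\nu\colon J \to J'$ satisfies $\varphi\nu = r$. Thus $u = \varphi\sigma$ for $\sigma = \varphi_0+\nu$, and $\sigma(A) = 0$ because $\varphi$ is finite. Now $\varphi^*\Theta = r\Theta'$, and $\varphi$ maps the $n$-dimensional abelian variety $\sigma(J)$ onto $B$ with degree $r^n$. On the other hand, $|\alpha_j+r|^2 = r\,w(a_j)$, so that
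\[
\deg(u\iota)^*\Theta = rd, \qquad \deg(u|_B) = r^n \prod_{j \leq n} w(a_j).
\]
This proves \eqref{eq:sigma} in case (ii).

Since $\sigma$ kills $A$, we can write $\sigma = \sigma'\pi$ with $\sigma'\colon Q \to \sigma(J)$ an isogeny. Taking $L$ to be the pullback of $\Theta'$ by $\sigma'$ gives (c). The degree of $\sigma|_B$ is divisible by that of $\pi|_B$, which is $\chi^2$. This gives the divisibility in (b), and the rest of (b) follows from the inequality of arithmetic and geometric means together with $\chi \geq 1$.
\end{proof}

\subsection{Castelnuovo's bound}

Let $Y$ be a curve over an algebraically closed field of any characteristic. Suppose that $Y$ carries a base-point-free linear system of degree $D$ and dimension $\rho \geq 2$ which maps it birationally onto its image. Let $\epsilon$ be the remainder of $D-1$ on division by $\rho-1$. Castelnuovo's bound \cite[Lemma~2.1]{KT} states that the genus of $Y$ is at most $(D-1-\epsilon)(D-\rho+\epsilon)/(2\rho-2)$. In particular,
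\begin{equation} \label{eq:castelnuovo}
g(Y) \leq \frac{\bigl(D - \frac12(\rho+1)\bigr)^2}{2(\rho-1)}.
\end{equation}
The right-hand side is a decreasing function of $\rho$ in the relevant range $2 \leq \rho \leq D$.

\section{Bounds for the defect}
\label{sec:bounds}

In this section we bound the number of points of $C$ in terms of its $w$-defect. In \S\ref{subsec:count} and \S\ref{subsec:dimension} we assume that $N^* > 0$; in particular, $C$ has a rational point.

\subsection{Points on powers of the curve}
\label{subsec:count}

\begin{proposition} \label{prop:count}
For every abelian subvariety $B \subseteq J$ over $\FF_q$ of dimension $n \geq 1$,
\[
(N^*)^n \leq n!\,\chi \cdot \#Q(\FF_q).
\]
\end{proposition}
\begin{proof}
Consider the morphism
\[
\Sigma\colon C^n \to Q, \qquad (P_1,\dots,P_n) \mapsto \pi\iota(P_1) + \dots + \pi\iota(P_n),
\]
which is defined over $\FF_q$. The fibers of $\pi$ are the translates of $A$. By (F1), (F2) and Lemma~\ref{lem:complement}, the degree of $\Sigma$ is therefore
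\[
n!\,(W_n \cdot A) = n!\,\frac{(\Theta^{g-n} \cdot A)}{(g-n)!} = n!\,\chi(\Theta|_A) = n!\,\chi.
\]
The number of geometric points in a fiber of a separated \'etale morphism of finite type is lower semicontinuous. Hence each fiber of $\Sigma$ contains at most $n!\,\chi$ points at which $\Sigma$ is \'etale. It now suffices to find $(N^*)^n$ rational points of $C^n$ at which $\Sigma$ is \'etale.

Let $U$ be the space of pullbacks by $\pi\iota$ of invariant $1$-forms on $Q$. Since $\pi$ is smooth, (F4) shows that $\dim U = n$. If an invariant form on $Q$ pulls back to $\eta$ on $C$, then it pulls back to $\sum_j \mathrm{pr}_j^*\eta$ on $C^n$. So $\Sigma$ is \'etale at $(P_1,\dots,P_n)$ if and only if no nonzero element of $U$ vanishes at all of the $P_j$.

We choose the points one at a time. Suppose that $0 \leq j < n$, and that the subspace $U_j \subseteq U$ of forms vanishing at $P_1,\dots,P_j$ has dimension $n-j$. Pick a nonzero $\eta \in U_j$. It has at most $2g-2$ zeros, so there are at least $N^*$ points $P_{j+1} \in C(\FF_q)$ at which it does not vanish. For each of these, $\dim U_{j+1} = n-j-1$. We thus obtain at least $(N^*)^n$ tuples with $U_n = 0$.
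\end{proof}

We record a consequence which can be tested directly on a Weil polynomial.

\begin{corollary}
Suppose that $\prod_j (x-a_j) = h_1h_2$, where $h_1,h_2 \in \ZZ[x]$ are monic and coprime and $n = \deg h_1 \geq 1$. Let $v$ be the product of the distinct monic irreducible factors of $h_2$. Then
\[
(N^*)^n \leq n!\,\left|\Res(h_1,v)\right|\, h_1(q+1).
\]
\end{corollary}
\begin{proof}
Combine Proposition~\ref{prop:count} with Lemma~\ref{lem:weight} for $w = v^2$.
\end{proof}

For our applications we use the following form, in which $f(n) = (n!)^{1/n}/\sqrt n$.

\begin{corollary} \label{cor:count}
In the situation of Lemma~\ref{lem:weight}, we have $N^* \leq (r+1)^2 f(n) \sqrt d$.
\end{corollary}
\begin{proof}
Insert parts (a) and (b) of that lemma into Proposition~\ref{prop:count} and take $n$-th roots.
\end{proof}

\subsection{The dimension of the subvariety}
\label{subsec:dimension}

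We stay in the situation of Lemma~\ref{lem:weight}. Let $Y$ be the normalization of the image of $\pi\iota\colon C \to Q$; it is a curve over $\FF_q$. Let $\psi\colon Y \to Q$ be the induced map and let $e$ be the degree of $C \to Y$. Then $\psi^*L$ has degree $\delta = d/e$.

\begin{lemma} \label{lem:dimension}
We have
\[
n \leq \delta \qquad \text{and} \qquad g(Y) \leq \frac{(3\delta - n - \frac12)^2}{4n-2}.
\]
\end{lemma}
\begin{proof}
The image of $\psi$ generates $Q$, so the Jacobian of $Y$ surjects onto $Q$. Dually, $\psi^*\colon \Pic^0(Q) \to \Pic^0(Y)$ has finite kernel.

Choose an effective divisor $E$ in the class of $L$. The points $y \in Q$ for which the translate $E-y$ does not contain $\psi(Y)$ form a dense open subset $\Omega$. For $y \in \Omega$, put $D_y = \psi^*(E-y)$. This is an effective divisor of degree $\delta$ on $Y$, in the class $\psi^*L \otimes \psi^*\phi_L(y)$, where $\phi_L\colon Q \to \Pic^0(Q)$ is the polarization defined by $L$. The morphism $y \mapsto D_y$ from $\Omega$ to the $\delta$-th symmetric power of $Y$ therefore has finite fibers. Hence $n \leq \delta$.

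Next, the triples $(y_1,y_2,y_3) \in \Omega^3$ with sum zero form a variety of dimension $2n$. For each such triple, the divisor $D_{y_1}+D_{y_2}+D_{y_3}$ belongs to the complete linear system of $\psi^*L^{\otimes 3}$. An effective divisor is a sum of three effective divisors in only finitely many ways, so this linear system has dimension $\rho \geq 2n$. Since $L^{\otimes 3}$ is very ample \cite[\S17]{Mumford} and $\psi$ is birational onto its image, the system is base-point-free and maps $Y$ birationally onto its image. We conclude by applying \eqref{eq:castelnuovo} with $D = 3\delta$.
\end{proof}

\begin{corollary} \label{cor:dimension}
We have $nN \leq (q+1)d + 9rd^2$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:dimension}, $e \leq d/n$ and $g(Y) \leq 9d^2/(2ne^2)$. The Weil bound for $Y$ then gives
\[
N \leq e \cdot \#Y(\FF_q) \leq e(q+1) + 2re\,g(Y) \leq \frac{(q+1)d}{n} + \frac{9rd^2}{n}. \qedhere
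\]
\end{proof}

\subsection{The main inequality}

\begin{theorem} \label{thm:main}
Let $C$ be a curve of genus $g$ over $\FF_q$ with $N$ rational points. Let $w$ be a weight, and suppose that the $w$-defect $d$ of $C$ is nonzero. Then
\[
(N-2g+2)^3 \leq (r+1)^4\, d^2\, (q+1+9rd).
\]
\end{theorem}
\begin{proof}
As $d \neq 0$, we have $g \geq 1$, and we may assume that $N^* > 0$. Since $f(n)^2 \leq n$, Corollary~\ref{cor:count} gives $(N^*)^2 \leq (r+1)^4 nd$. Multiply by $N^* \leq N$ and apply Corollary~\ref{cor:dimension}.
\end{proof}

\subsection{The case of square \texorpdfstring{$q$}{q}}
\label{subsec:square}

We now prove Theorem~\ref{thm:gap}. Take $w = x+2r$, and note that $r \geq 2$. For (a), suppose that
\[
0 < d < \tfrac16 \min\{ (g/r)^{3/2},\ gr^{-2/3} \}.
\]
Then $d < g/6$, so that
\[
N^* = q+3+2g(r-1)-d \geq gr - g/6 \geq \tfrac34 gr.
\]
We also have $r+1 \leq \frac32 r$ and $q+1 \leq \frac54 r^2$. Theorem~\ref{thm:main} now yields
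\[
g^3 \leq 15r^3d^2 + 108r^2d^3 < \left(\frac{15}{36} + \frac{108}{216}\right)g^3 < g^3,
\]
which is absurd.

For (b), consider any curve of genus $g+1$. It is not maximal and $g+1 > 12r^{5/3}$, so by (a) its defect is at least $(g+1)r^{-2/3}/6 > 2r$. It therefore has fewer than $q+1+2gr = N_q(g)$ points.

\section{The Deligne--Lusztig genera: an overview}

We next turn to Theorem~\ref{thm:descent}. To each row of Table~\ref{tab:DL} we attach the weight $w$ shown in Table~\ref{tab:weights}; these are the polynomials which prove $N_q(g_0) = N_0$ in Serre's method of explicit formulas \cite{Serre}. Put $m = \deg w$, so that $N_0 = r^{m+2}+1$, and define $b_0,\dots,b_m$ by
\[
w\bigl(r(z+z^{-1})\bigr) = r^m\Bigl(b_0 + \sum_{i=1}^m b_i(z^i+z^{-i})\Bigr).
\]
All of the $b_i$ are positive. Substituting the values in the tables shows that in each case
\begin{equation} \label{eq:g0}
b_0g_0 = \sum_{i=1}^m b_i(r^{m+2-i}-r^i).
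\end{equation}

\begin{table}[ht]
\renewcommand{\arraystretch}{1.3}
\centering
\begin{tabular}{|c|c|c|c|}
\hline
Curve & $w$ & $m$ & $b_0,\dots,b_m$ \\ \hline
Hermitian & $x+2r$ & $1$ & $2,\ 1$ \\ \hline
Suzuki & $(x+2q_0)^2$ & $2$ & $4,\ 2\sqrt2,\ 1$ \\ \hline
Ree & $x^2(x+3q_0)^2$ & $4$ & $12,\ 6\sqrt3,\ 7,\ 2\sqrt3,\ 1$ \\ \hline
\end{tabular}
\medskip
\caption{Weights attached to the Deligne--Lusztig curves.}
\label{tab:weights}
\end{table}

\begin{lemma} \label{lem:explicit}
Let $C$ be a curve of genus $g = g_0+k$ over $\FF_q$, with $k \geq 1$. Then its $w$-defect satisfies
\[
0 < d \leq r^m\Bigl(b_0k + (N_0-N)\sum_{i=1}^m b_ir^{-i}\Bigr).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:weil} and the inequalities $N_i \geq N$,
\[
d = r^m\Bigl(b_0g + \sum_{i=1}^m b_i(r^i+r^{-i}-N_ir^{-i})\Bigr) \leq r^m\Bigl(b_0g + \sum_{i=1}^m b_i(r^i+r^{-i}-Nr^{-i})\Bigr).
\]
The upper bound now follows from \eqref{eq:g0} and $N_0 = r^{m+2}+1$.

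Suppose that $d = 0$, so that every $a_j$ is a root of $w$. We check that this forces $g \leq g_0$.
\begin{itemize}
\item In the Hermitian case, $N_1 = q+1+2rg$ and $N_2 = q^2+1-2qg$. So $N_1 \leq N_2$ gives $g \leq r(r-1)/2$, as in \cite{Ihara}.
\item In the Suzuki case, $N_1 = q+1+2q_0g$ and $N_2 = q^2+1$. So $N_1 \leq N_2$ gives $g \leq q_0(q-1)$.
\item In the Ree case, let $t$ be the number of $j$ with $a_j = -3q_0$; the other $a_j$ vanish. Then
\begin{align*}
N_1 &= q+1+3q_0t, & N_2 &= q^2+1+q(2g-3t), \\
N_3 &= q^3+1, & N_4 &= q^4+1-q^2(2g-3t).
\end{align*}
From $N_1 \leq N_3$ we get $t \leq q_0(q^2-1)$, and from $N_2 \leq N_4$ we get $2g-3t \leq q^2-q$. Hence $2g \leq 3q_0(q^2-1)+q^2-q = 2g_0$. \qedhere
\end{itemize}
\end{proof}

\section{The Hermitian case with \texorpdfstring{$k=1$}{k=1}}
\label{sec:hermitian}

We prove Theorem~\ref{thm:descent}(a). Here $r$ is a prime power with $r \geq 9$. Suppose that $C$ has genus $g = r(r-1)/2+1$ and that $N \geq r^3+1$. By Lemma~\ref{lem:explicit}, $0 < d \leq 2r$. Moreover $N^* \geq r^3-r^2+r+1$, so Corollary~\ref{cor:count} gives
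\begin{equation} \label{eq:hermitian}
r-3 < \frac{r^3-r^2+r+1}{(r+1)^2} \leq f(n)\sqrt{2r}.
\end{equation}

\subsection{Estimates for factorials}

\begin{lemma} \label{lem:factorial}
The function $f(n) = (n!)^{1/n}/\sqrt n$ is nondecreasing on the positive integers, and $(n!)^{1/n} < 2n/5$ for $n \geq 32$.
\end{lemma}
\begin{proof}
Since $(n!)^{1/n} \leq (n+1)/2$ and $(1+1/n)^{n+1} \leq 4$,
\[
\log\frac{f(n+1)}{f(n)} = \frac{1}{n+1}\log\frac{n+1}{(n!)^{1/n}} - \frac12\log\Bigl(1+\frac1n\Bigr) \geq \frac{\log 2}{n+1} - \frac12\log\Bigl(1+\frac1n\Bigr) \geq 0.
\]
For the second claim, note that $n/(n!)^{1/n}$ is the geometric mean of the first $n$ terms of the increasing sequence $1,\ 2,\ (3/2)^2,\ (4/3)^3, \dots$, and so increases with $n$. It remains to observe that $32! < 2.64 \cdot 10^{35} < 12.8^{32}$.
\end{proof}

\subsection{\texorpdfstring{$r \geq 16$}{r >= 16}}

By Lemma~\ref{lem:weight}(b), $n \leq d \leq 2r$. Hence
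\[
f(n)\sqrt{2r} \leq f(2r)\sqrt{2r} = \bigl((2r)!\bigr)^{1/(2r)} < \tfrac45 r < r-3
\]
by Lemma~\ref{lem:factorial}. This contradicts \eqref{eq:hermitian}.

\subsection{\texorpdfstring{$r \in \{9,11,13\}$}{r = 9, 11, 13}}

We first use Lemma~\ref{lem:dimension} to show that $n \leq r+3$. If $e \geq 2$, then $n \leq d/e \leq r$. If $e = 1$, then $Y = C$ and $\delta = d \leq 2r$, so $n \geq r+4$ would imply
\[
g \leq \frac{(5r-\frac92)^2}{4r+14}.
\]
The second and third columns of Table~\ref{tab:small} show that this is false.

Consequently $f(n) \leq f(r+3)$, and the last two columns of Table~\ref{tab:small} contradict \eqref{eq:hermitian}. This completes the proof of Theorem~\ref{thm:descent}(a).

\begin{table}[ht]
\renewcommand{\arraystretch}{1.4}
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
$r$ & $g$ & $(5r-\frac92)^2/(4r+14)$ & $f(r+3)\sqrt{2r}$ & $(r^3-r^2+r+1)/(r+1)^2$ \\ \hline
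$9$ & $37$ & $<33$ & $<6.48$ & $658/100 = 6.58$ \\ \hline
$11$ & $56$ & $<44$ & $<7.59$ & $1222/144 > 8.48$ \\ \hline
$13$ & $79$ & $<56$ & $<8.68$ & $2042/196 > 10.41$ \\ \hline
\end{tabular}
\medskip
\caption{The cases $q = 81, 121, 169$.}
\label{tab:small}
\end{table}

\section{The case of large \texorpdfstring{$q$}{q}}
\label{sec:large}

We prove Theorem~\ref{thm:descent}(b), treating the three families together. Suppose that $C$ has genus $g = g_0+k$ with $1 \leq k \leq r^{1/3}/200$, and that $N > N_0 - r^{4/3}/200$. Note that $r^{1/3} \geq 200$.

In each row of Table~\ref{tab:weights}, we have $b_0 \leq 12$ and $b_1+\dots+b_m \leq \min\{22, 2b_0\}$. By Lemma~\ref{lem:explicit},
\[
0 < d \leq r^m\left(\frac{12r^{1/3}}{200} + \frac{r^{4/3}}{200}\cdot\frac{22}{r}\right) = 0.17\,r^{m+1/3}.
\]
By \eqref{eq:g0}, we have $g_0 \leq 2r^{m+1}$, and so
\[
N-2g+2 \geq r^{m+2}-7r^{m+1} \geq \tfrac12 r^{m+2}.
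\]
Finally, $(r+1)^4 \leq 2r^4$ and $q+1 \leq 2r^{m+1} \leq 0.01\,r^{m+4/3}$. Theorem~\ref{thm:main} therefore gives
\[
\tfrac18 r^{3m+6} \leq 2r^4 \cdot (0.17)^2\, r^{2m+2/3} \cdot (0.01+1.53)\,r^{m+4/3} < 0.09\, r^{3m+6}.
\]
This contradiction shows that $N_q(g_0+k) \leq N_0 - q^{2/3}/200$, as claimed.

\end{document}
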